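# A Short Proof that Logical Fragments over Words Define Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kufleitner and Lauser axiomatized fragments of monadic second-order logic by syntactic closure properties. Their main theorem says that, over finite words, suitably stable fragments define positive $\mathcal C$-varieties. Its proof uses two translations of formulae, one for residuals and one for inverse morphisms. We replace both by a single short induction, which translates formulae along maps of the form $w\mapsto u\,h(w)\,v$.

As printed, the theorem lacks two hypotheses, one on vacuous universal quantifiers and one on modular predicates. We give a counterexample for each omission. We prove closure under inverse morphisms from the original assumptions, and closure under residuals once the two hypotheses are added.

## 1. Introduction

Monadic second-order logic over finite words defines exactly the regular languages [1]. Its first-order part defines the star-free languages [11], and these are the languages with a finite aperiodic syntactic monoid [13]. Eilenberg's theory of varieties [5] explains when such algebraic descriptions exist: the class of languages should be closed under Boolean operations, residuals, and inverse morphisms. Pin removed the need for complementation [12]. Straubing restricted the morphisms to a category $\mathcal C$, and he showed by model-theoretic means that many first-order classes are $\mathcal C$-varieties [14].

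Kufleitner and Lauser [8] derived these closure properties from a few axioms on sets of formulae. Their Theorem 1 covers order, successor, and modular predicates, together with first-order, second-order, and counting quantifiers. The proof runs through twenty-one lemmas. It treats left residuals, right residuals, and inverse morphisms separately, and it encodes free variables in the alphabet.

In this paper we give a proof by one induction. Three observations make it short. First, once $w$ is enclosed in end markers, the map $w\mapsto u\,h(w)\,v$ is a morphism, so residuals need no construction of their own. Second, a position of the image has one of finitely many *types*, consisting of a source letter and an offset. If we fix the type of a variable when it is quantified, then many atoms become constants, and all three first-order quantifiers are handled by the same partition of the positions. Third, the end markers turn the predicates min, max, and empty into instances of the successor.

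The statement in [8] needs two corrections. The axioms allow one to delete a vacuous existential quantifier but not a vacuous universal one; Huschenbett and Kufleitner [7] have pointed out that this axiom is missing. Moreover, right residuals are obtained in [8] by symmetry, but modular predicates count from the left. Their right residuals involve the length of the word, for which other authors include a separate predicate [4, 9]. Section 5 shows that each omission makes the printed theorem false. We therefore adopt the axiom of [7] and add a condition on lengths. The latter is necessary for the conclusion whenever all moduli are at least $2$. For fragments without universal first-order quantifiers and modular predicates, both additions are vacuous.

Several ingredients are known. Offsets and copies of set variables appear in [8], and they are standard in the backward translation of monadic second-order transductions [3]. Splitting a quantifier along a partition of the domain goes back to Feferman and Vaught [6] and also occurs in [8]. Case distinctions on the length of the word are used in [4, 9]; see [2] for background on modular predicates. Our contribution is to combine these ideas into one translation. We have not consulted Lauser's thesis on fragments [10], and we claim no priority for the second correction. The proof below uses no result from the literature.

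## 2. Preliminaries

Alphabets are finite subsets of a countable set $\Lambda$, and $1$ is the empty word. The *residuals* of $L\subseteq A^*$ are the languages $u^{-1}Lv^{-1}=\{w\in A^*\mid uwv\in L\}$ with $u,v\in A^*$. We speak of *left* residuals if $v=1$ and of *right* residuals if $u=1$. A morphism $h:B^*\to A^*$ is *non-erasing*, *length-reducing*, or *length-multiplying* if the lengths $|h(b)|$ for $b\in B$ are all at least $1$, all at most $1$, or all equal, respectively. A *category* $\mathcal C$ is a family of such morphisms $B^*\to A^*$, over arbitrary alphabets, that contains the identities and is closed under composition. A *positive $\mathcal C$-variety* is a class of languages closed under finite unions, finite intersections, residuals, and inverse images under morphisms in $\mathcal C$.

**Logic over Words.** The positions of a word $w$ are $1,\dots,|w|$. There are infinitely many variables $x,y,\dots$ for positions and $X,Y,\dots$ for sets of positions. The atoms are
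$$\top,\quad \bot,\quad \lambda(x)=a,\quad x\in X,\quad x=y,\quad x<y,\quad x\le y,$$
$$\mathrm{suc}(x,y),\quad \min(x),\quad \max(x),\quad \mathrm{empty},\quad x\equiv r\ (\mathrm{mod}\ q),$$
with $a\in\Lambda$ and $q,r\in\mathbb Z$. Here $\lambda(x)$ is the letter at $x$, the atom $\mathrm{suc}(x,y)$ means $x+1=y$, and "empty" means $w=1$. The last atom is a *modular predicate*; congruence modulo $0$ is equality.

Formulae are built with $\neg,\vee,\wedge$, the quantifiers $\exists x,\forall x,\exists X,\forall X$, and the counting quantifiers $\exists^{r\bmod q}x$. The formula $\exists^{r\bmod q}x\,\varphi$ holds if the number of positions $x$ satisfying $\varphi$ is congruent to $r$ modulo $q$. We write $w,\alpha\models\varphi$ if $\varphi$ holds in $w$ under the valuation $\alpha$. Empty disjunctions are $\bot$, empty conjunctions are $\top$, and $\lambda(x)\in B$ abbreviates $\bigvee_{b\in B}\lambda(x)=b$.

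**Logic and Languages.** A sentence $\varphi$ defines $L_A(\varphi)=\{w\in A^*\mid w\models\varphi\}$. For a set $\mathcal F$ of formulae, $\mathcal L_A(\mathcal F)$ consists of the languages $L_A(\varphi)$ for sentences $\varphi\in\mathcal F$. The class $\mathcal L(\mathcal F)$ is given by $A\mapsto\mathcal L_A(\mathcal F)$.

**Fragments.** A *primitive context* $\mu$ is a formula without label atoms that has exactly one hole $\circ$. Filling the hole with $\varphi$ gives $\mu(\varphi)$. We write $\psi\le_{\mathcal F}\varphi$ if $\mu(\varphi)\in\mathcal F$ implies $\mu(\psi)\in\mathcal F$ for all primitive $\mu$. This relation is a preorder.

**Definition 1** ([8]) A nonempty set $\mathcal F$ of formulae is a *fragment* if the following hold for all $\varphi,\psi,x,a$:

1. The atoms $\top$, $\bot$, and $\lambda(x)=a$ are $\le_{\mathcal F}\varphi$.
2. For primitive $\mu$ and $*\in\{\vee,\wedge\}$, we have $\mu(\varphi*\psi)\in\mathcal F$ exactly if both $\mu(\varphi)$ and $\mu(\psi)$ are in $\mathcal F$.
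3. If $x$ is not free in $\varphi$, then $\varphi\le_{\mathcal F}\exists x\,\varphi$. ◇

The context $\circ$ shows that a fragment contains $\top$ and $\bot$, is closed under $\vee$ and $\wedge$, and is downward closed for $\le_{\mathcal F}$. We also use two immediate rules.

- **(R1)** A positive Boolean combination of constants, label atoms, and formulae $\le_{\mathcal F}\varphi$ is again $\le_{\mathcal F}\varphi$.
- **(R2)** All connectives and quantifiers are monotone for $\le_{\mathcal F}$.

Rule (R1) follows from axioms 1 and 2. Rule (R2) follows from axiom 2 for $\vee$ and $\wedge$. For a negation or a quantifier $O$, it holds because $\mu(O\,\circ)$ is primitive whenever $\mu$ is.

## 3. Fragments and $\mathcal C$-varieties

We first restate the hypotheses of [8] in terms of $\le_{\mathcal F}$. All conditions range over all variables, formulae, and integers.

**Definition 2** A fragment $\mathcal F$ is

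- *suc-stable* if $x=y$, $\max(x)$, and $\min(y)$ are $\le_{\mathcal F}\mathrm{suc}(x,y)$, and empty is $\le_{\mathcal F}\min(x)$ and $\le_{\mathcal F}\max(x)$;
- *mod-stable* if $(x\equiv s\ (\mathrm{mod}\ q))\le_{\mathcal F}(x\equiv r\ (\mathrm{mod}\ q))$ and $\exists^{s\bmod q}x\,\varphi\le_{\mathcal F}\exists^{r\bmod q}x\,\varphi$, and both $\varphi$ and $\neg\varphi$ are $\le_{\mathcal F}\exists^{r\bmod q}x\,\varphi$ when $x$ is not free in $\varphi$;
- *order-stable* if each of $x<y$ and $x\le y$ is $\le_{\mathcal F}$ the other;
- *MSO-stable* if $(x\in Y)\le_{\mathcal F}(x\in X)$, and $QY\,QX\,\varphi\le_{\mathcal F}QX\,\varphi$ for $Q\in\{\exists,\forall\}$. ◇

**Definition 3** A morphism $h$ is *admissible* for $\mathcal F$ if it meets the following requirements:

1. If $\mathcal F$ uses a set quantifier and is not MSO-stable, then $h$ is length-reducing.
2. If $\mathcal F$ uses $<$ or $\le$ and is not order-stable, then $h$ is length-reducing.
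3. If $\mathcal F$ uses suc, min, max, or empty, then $h$ is non-erasing.
4. If $\mathcal F$ uses a modular predicate, then $h$ is length-multiplying. ◇

The four numbered assumptions of [8, Theorem 1] say exactly that every morphism in $\mathcal C$ is admissible. Identities are always admissible. Next come the two corrections.

**Definition 4** A fragment $\mathcal F$ is *$\forall$-stable* if $\varphi\le_{\mathcal F}\forall x\,\varphi$ whenever $x$ is not free in $\varphi$.

It is *length-stable* if, for every modulus $q$ of a modular predicate in a sentence of $\mathcal F$, every $s$, and every $A$, the language $\{w\in A^*\mid |w|\equiv s\ (\mathrm{mod}\ q)\}$ and its complement belong to $\mathcal L_A(\mathcal F)$. ◇

Consider a sentence $\Phi$, a morphism $h:B^*\to A^*$, and words $u,v\in A^*$. We sort the words $w\in B^*$ by the truth values of the congruences
$$|u\,h(w)|+d\equiv r\pmod q, \tag{1}$$
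where $1\le d\le|v|$ and $x\equiv r\ (\mathrm{mod}\ q)$ occurs in $\Phi$. This partitions $B^*$ into finitely many *length classes*. There is only one class if $v=1$ or if $\Phi$ has no modular predicate. The following proposition is proved in Section 4.

**Proposition 1** *Let $\mathcal F$ be a mod-stable and suc-stable fragment, let $\Phi\in\mathcal F$ be a sentence, let $h:B^*\to A^*$ be admissible, and let $u,v\in A^*$. Suppose that $\mathcal F$ is $\forall$-stable or that $uv=1$. Then for each length class $E$ there is a sentence $\Psi_E\in\mathcal F$ such that all $w\in E$ satisfy*
$$w\models\Psi_E\iff u\,h(w)\,v\models\Phi .$$

**Theorem 1** *Let $\mathcal F$ be a mod-stable and suc-stable fragment, and let $\mathcal C$ be a category of morphisms admissible for $\mathcal F$.*

1. *The class $\mathcal L(\mathcal F)$ is closed under finite unions, finite intersections, and inverse $\mathcal C$-morphisms.*
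2. *If $\mathcal F$ is $\forall$-stable, then $\mathcal L(\mathcal F)$ is closed under left residuals.*
3. *If $\mathcal F$ is $\forall$-stable and length-stable, then $\mathcal L(\mathcal F)$ is a positive $\mathcal C$-variety.*

*Proof:* Unions and intersections are provided by $\vee$ and $\wedge$. Let $L=L_A(\Phi)$ with $\Phi\in\mathcal F$. Proposition 1 with $u=v=1$ gives a sentence for $h^{-1}(L)$. With $h$ the identity and $v=1$, it gives a sentence for $u^{-1}L$. With $h$ the identity and $v$ arbitrary, it gives
$$u^{-1}Lv^{-1}=\bigcup_E\big(E\cap L_A(\Psi_E)\big).$$
By (1), each $E$ is a finite intersection of the languages in Definition 4 and their complements. Hence the residual is in $\mathcal L_A(\mathcal F)$ if $\mathcal F$ is length-stable. □

## 4. Proof of Proposition 1

Fix the class $E$ and write $f(w)=u\,h(w)\,v$.

**Types.** Take two new symbols $\triangleright,\triangleleft$ and put $h(\triangleright)=u$ and $h(\triangleleft)=v$. For $w=b_1\cdots b_n$ let $b_0=\triangleright$ and $b_{n+1}=\triangleleft$, so that
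$$f(w)=h(b_0)\,h(b_1)\cdots h(b_{n+1}).$$
We identify the positions of $f(w)$ with the pairs $(j,d)$, where $0\le j\le n+1$ and $1\le d\le|h(b_j)|$, in lexicographic order. The *type* of $(j,d)$ is $(b_j,d)$. The set of types
$$T=\{(c,d)\mid c\in B\cup\{\triangleright,\triangleleft\},\ 1\le d\le|h(c)|\}$$
is finite and does not depend on $w$. A type $(c,d)$, or a position of that type, is *inner* if $c\in B$ and *outer* otherwise. Every outer type belongs to exactly one position of $f(w)$.

Let $N$ be the maximum of $1$ and the lengths $|h(b)|$ for $b\in B$. Give each set variable $X$ of $\Phi$ its own *copies* $X_1,\dots,X_N$, where $X_1=X$ and the others are new variables.

A *typing* $t$ is defined on some of the variables of $\Phi$. It maps a first-order variable $x$ to a type $t(x)=(c_x,d_x)$, and a set variable $X$ to a set $t(X)$ of outer types. We call $x$ inner or outer according to its type. Let $V_t$ consist of the inner variables and the copies of the set variables in the domain of $t$.

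A valuation $\alpha$ of $V_t$ in $w$ is *consistent* if it puts every inner $x$ on a position labeled $c_x$. It then induces a valuation $\alpha_t$ in $f(w)$:

- The value of $x$ is $(j_x,d_x)$. Here $j_x=\alpha(x)$ if $x$ is inner, $j_x=0$ if $c_x=\triangleright$, and $j_x=n+1$ if $c_x=\triangleleft$.
- The value of $X$ consists of the outer positions with type in $t(X)$ and the inner positions $(j,d)$ with $j\in\alpha(X_d)$.

**Claim.** *Let $\varphi$ be a subformula of $\Phi$, and let $t$ be a typing whose domain contains the free variables of $\varphi$. There is a formula $\varphi^t\le_{\mathcal F}\varphi$ with free variables in $V_t$ such that, for all $w\in E$ and all consistent $\alpha$,*
$$w,\alpha\models\varphi^t\iff f(w),\alpha_t\models\varphi .$$

The proposition follows by taking $\Psi_E=\Phi^t$ for the empty typing $t$. We prove the claim by induction on $\varphi$. Call a condition *fixed* if its truth value is the same for all $w\in E$ and all consistent $\alpha$. A fixed condition is translated by $\top$ or $\bot$, as (R1) permits.

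**Labels and membership.** The constants are fixed. So is $\lambda(x)=a$, since $x$ carries the $d_x$-th letter of $h(c_x)$. The atom $x\in X$ is fixed if $x$ is outer, and otherwise it becomes $x\in X_{d_x}$. This differs from the given atom only if $d_x>1$. In that case $h$ is not length-reducing and $\Phi$ quantifies $X$, so $\mathcal F$ is MSO-stable.

**Equality and order.** If $x$ or $y$ is outer, then the order between $j_x$ and $j_y$ is fixed, and so are the atoms $x=y$, $x<y$, and $x\le y$. Let both variables be inner. If $d_x=d_y$, we keep the atom. Otherwise $x=y$ becomes $\bot$, and either order atom becomes $x\le y$ if $d_x<d_y$ and $x<y$ if $d_x>d_y$. Different offsets occur only if $h$ is not length-reducing, and then the presence of an order atom makes $\mathcal F$ order-stable.

**Successor, min, max, and empty.** Here $h$ is non-erasing on $B$. Add a dummy position $(0,0)$ before $f(w)$ and a dummy position $(n+1,|v|+1)$ after it. Treat them as outer variables with letters $\triangleright$ and $\triangleleft$, respectively. All four atoms now have the form $\mathrm{suc}(x,y)$, where $x$ may be the left dummy and $y$ may be the right dummy. Every index $0\le j\le n+1$ now has at least one position, so $\mathrm{suc}(x,y)$ holds exactly if
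$$\big(j_x=j_y\ \wedge\ d_x+1=d_y\big)\ \vee\ \big(j_x+1=j_y\ \wedge\ d_x=|h(c_x)|\ \wedge\ d_y=1\big).$$
The conditions on offsets are fixed. The condition $j_x=j_y$ is $x=y$ if both variables are inner, and it is fixed otherwise. The condition $j_x+1=j_y$ is false if $c_x=\triangleleft$ or $c_y=\triangleright$. In the other cases it is expressed in $w$ as follows:

| | $y$ inner | $c_y=\triangleleft$ |
|---|---|---|
| $x$ inner | $\mathrm{suc}(x,y)$ | $\max(x)$ |
| $c_x=\triangleright$ | $\min(y)$ | empty |

An atom $\min(y)$ uses only the lower row, $\max(x)$ only the right column, and "empty" only the lower right entry. By suc-stability, every atom used is thus $\le_{\mathcal F}$ the given one, and (R1) applies.

**Modular predicates.** The atom $x\equiv r\ (\mathrm{mod}\ q)$ is fixed if $c_x=\triangleright$. It is also fixed if $c_x=\triangleleft$, by the definition of $E$. Let $x$ be inner. All letters of $B$ then have images of the same length $m\ge1$, and $x$ denotes position number $|u|+m(j_x-1)+d_x$. The integers $j$ with
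$$|u|+m(j-1)+d_x\equiv r\pmod q$$
form finitely many residue classes modulo $q$ (at most one if $q=0$). So the translation is a finite disjunction of atoms $x\equiv s\ (\mathrm{mod}\ q)$, as mod-stability permits.

**Boolean connectives.** The translation commutes with $\neg$, $\vee$, and $\wedge$, and (R2) applies.

**First-order quantifiers.** Consider $Qx\,\varphi$, and let $\varphi_\tau=\varphi^{t[x\mapsto\tau]}$ for $\tau\in T$. A *witness* is a position of $f(w)$ that satisfies $\varphi$ when assigned to $x$, the other variables being given by $\alpha_t$. The induction hypothesis describes the witnesses of each type.

- If $\tau$ is outer, its unique position is a witness exactly if $\varphi_\tau$ holds. The variable $x$ is not free in $\varphi_\tau$.
- If $\tau=(b,d)$ is inner, its positions are the pairs $(j,d)$ with $b_j=b$. Such a pair is a witness exactly if $\varphi_\tau$ holds with $x$ at $j$.

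We may therefore put
$$(\exists x\,\varphi)^t=\bigvee_{\tau\text{ outer}}\varphi_\tau\ \vee\bigvee_{\tau=(b,d)\text{ inner}}\exists x\,\big(\lambda(x)=b\wedge\varphi_\tau\big),$$
$$(\forall x\,\varphi)^t=\bigwedge_{\tau\text{ outer}}\varphi_\tau\ \wedge\bigwedge_{\tau=(b,d)\text{ inner}}\forall x\,\big(\lambda(x)\in B\setminus\{b\}\vee\varphi_\tau\big).$$
For counting, let $\chi_{\tau,s}$ say that the number of witnesses of type $\tau$ is congruent to $s$ modulo $q$. For inner $\tau=(b,d)$ we take $\exists^{s\bmod q}x\,(\lambda(x)=b\wedge\varphi_\tau)$. For outer $\tau$ the number is $0$ or $1$, so one of $\bot,\top,\varphi_\tau,\neg\varphi_\tau$ will do. Put
$$(\exists^{r\bmod q}x\,\varphi)^t=\bigvee_{\sigma}\ \bigwedge_{\tau\in T}\chi_{\tau,\sigma(\tau)},$$
where $\sigma$ ranges over the maps $T\to\{0,\dots,|q|+|r|\}$ with $\sum_\tau\sigma(\tau)\equiv r\pmod q$. This range contains all residues if $q\neq0$. If $q=0$, it contains all counts that can contribute to the sum $r$.

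By (R1), it remains to check that every term in these three formulae is $\le_{\mathcal F}Qx\,\varphi$. For inner types this follows from $\varphi_\tau\le_{\mathcal F}\varphi$ by (R1) and (R2), using mod-stability to change the remainder. For outer types we have
$$\varphi_\tau\le_{\mathcal F}Qx\,\varphi_\tau\le_{\mathcal F}Qx\,\varphi .$$
The first step is axiom 3, $\forall$-stability, or mod-stability, according to $Q$. In the counting case the same chain holds with $\neg\varphi_\tau$ on the left. Outer types exist only if $uv\neq1$, and then $\forall$-stability is assumed.

**Set quantifiers.** Every set of positions of $f(w)$ is described by some set $S$ of outer types and some values of $X_1,\dots,X_N$. With $S$ ranging over all sets of outer types, put
$$(\exists X\,\varphi)^t=\exists X_N\cdots\exists X_1\bigvee_S\varphi^{t[X\mapsto S]},\qquad(\forall X\,\varphi)^t=\forall X_N\cdots\forall X_1\bigwedge_S\varphi^{t[X\mapsto S]}.$$
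Rules (R1) and (R2) account for the innermost quantifier, since $X_1=X$. If $N>1$, then $h$ is not length-reducing, so $\mathcal F$ is MSO-stable and permits the remaining quantifiers. This proves the claim. □

We used $\forall$-stability only for the outer terms of $(\forall x\,\varphi)^t$. Writing $\forall x\,\varphi_\tau$ in their place changes nothing on nonempty words. So without $\forall$-stability, Proposition 1 still holds for all nonempty $w\in E$.

## 5. The Two Additional Hypotheses

In both examples, $\mathcal C$ consists of the morphisms that map letters to letters, which are admissible for every fragment. Both examples meet all assumptions of [8, Theorem 1]. Let $A=\{a,b\}$.

**Example 1** Let $\mathcal F$ consist of the formulae built from constants and label atoms by $\vee,\wedge,\exists x,\forall x$ in which every existential quantifier is in the scope of a universal one. This requirement concerns each branch of the parse tree separately, and it survives the deletion of an existential quantifier. Hence $\mathcal F$ is a fragment. It is vacuously mod-stable, suc-stable, and length-stable.

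A sentence of $\mathcal F$ is a positive Boolean combination of constants and sentences $\forall x\,\varphi$, and the latter hold in the empty word. So every nonempty language in $\mathcal L_A(\mathcal F)$ contains $1$. Now $\forall x\,\exists y\ \lambda(y)=b$ defines $L=\{1\}\cup A^*bA^*$. The residual $a^{-1}L=A^*bA^*$ is nonempty and does not contain $1$, so it is not definable in $\mathcal F$. ◇

**Example 2** Let $\mathcal F$ consist of all formulae built from constants, label atoms, $<$, and modular predicates by $\vee,\wedge,\exists x$. This fragment is mod-stable, suc-stable, and $\forall$-stable. Its sentences remain true when a letter is appended to the word.

Let $L$ be defined by $\exists x\,(\lambda(x)=a\wedge x\equiv0\ (\mathrm{mod}\ 2))$. The residual $La^{-1}$ contains $b$ but not $bb$, so it is not definable in $\mathcal F$. ◇

The second example reflects a general fact: apart from degenerate moduli, length-stability excludes no fragment for which the conclusion of Theorem 1 holds. The proof is in Appendix A and is not needed for Theorem 1.

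**Proposition 2** *Suppose that $\Lambda$ is infinite, and let $\mathcal F$ be a mod-stable fragment whose predicates and quantifiers use only moduli at least $2$. If $\mathcal L(\mathcal F)$ is closed under right residuals, then $\mathcal F$ is length-stable.*

## 6. Conclusion

We obtained the variety theorem for logical fragments from one translation along $w\mapsto u\,h(w)\,v$. The translation is explicit, and it shows the role of each hypothesis. Order-stability and MSO-stability account for letters with long images. Suc-stability accounts for the boundaries between consecutive images, and mod-stability for changes of remainders. Deleting vacuous quantifiers accounts for the positions in $u$ and $v$, and length-stability for the residues of the positions in $v$.

## References

[1] J. R. Büchi. Weak second-order arithmetic and finite automata. *Z. Math. Logik Grundlagen Math.*, 6:66–92, 1960.

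[2] L. Chaubard, J.-É. Pin, and H. Straubing. First order formulas with modular predicates. In *LICS 2006*.

[3] B. Courcelle and J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.

[4] L. Dartois and C. Paperman. Adding modular predicates to first-order fragments. arXiv:1401.6576.

[5] S. Eilenberg. *Automata, Languages, and Machines*, volume B. Academic Press, 1976.

[6] S. Feferman and R. L. Vaught. The first order properties of products of algebraic systems. *Fund. Math.*, 47:57–103, 1959.

[7] M. Huschenbett and M. Kufleitner. Ehrenfeucht-Fraïssé games on omega-terms. arXiv:1310.3195.

[8] M. Kufleitner and A. Lauser. Lattices of logical fragments over words. arXiv:1202.3355. Extended abstract in *ICALP 2012*. Our numbering and comments refer to the arXiv version.

[9] M. Kufleitner and T. Walter. One quantifier alternation in first-order logic with modular predicates. arXiv:1310.5043.

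[10] A. Lauser. *Formal Language Theory of Logic Fragments*. PhD thesis, Universität Stuttgart, 2014.

[11] R. McNaughton and S. Papert. *Counter-Free Automata*. MIT Press, 1971.

[12] J.-É. Pin. A variety theorem without complementation. *Russian Mathematics (Iz. VUZ)*, 39, 1995.

[13] M. P. Schützenberger. On finite monoids having only trivial subgroups. *Inform. Control*, 8:190–194, 1965.

[14] H. Straubing. On logical descriptions of regular languages. In *LATIN 2002*, LNCS 2286. Springer, 2002.

# Appendix

## A. Proof of Proposition 2

Let $x\equiv r\ (\mathrm{mod}\ q)$ occur in a sentence of $\mathcal F$. Follow the branch from the root to this occurrence, and at each $\vee$ or $\wedge$ discard the other operand. By axiom 2, this gives a sentence
$$O_1\cdots O_k\,\big(x\equiv r\ (\mathrm{mod}\ q)\big)\in\mathcal F$$
in which every $O_i$ is a negation or a quantifier.

Fix $A$, $s$, and a letter $a\notin A$. Change $r$ to $s+1$ and, working from the inside out, replace

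- $\exists y\,\psi$ by $\exists y\,(\lambda(y)=a\wedge\psi)$,
- $\forall y\,\psi$ by $\forall y\,(\lambda(y)\in A\vee\psi)$,
- $\exists^{r'\bmod q'}y\,\psi$ by $\exists^{1\bmod q'}y\,(\lambda(y)=a\wedge\psi)$.

By (R1), (R2), and mod-stability, the result is in $\mathcal F$. Let $L$ be its language over $A\cup\{a\}$.

On a word $wa$ with $w\in A^*$, each of the modified quantifiers simply assigns the last position to its variable; for counting this uses $q'\ge2$. The set quantifiers are vacuous. Hence $La^{-1}\cap A^*$ is either $\{w\in A^*\mid|w|\equiv s\ (\mathrm{mod}\ q)\}$ or its complement. Which of the two it is depends only on the number of negations, and not on $s$. A sentence of $\mathcal F$ for $La^{-1}$ defines this language when read over $A$.

Thus $\mathcal L_A(\mathcal F)$ contains all $q$ of these length languages or all $q$ of their complements. Finite unions or intersections supply the other family. □
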